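\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{\textbf{Minimax and Adaptive Rates in Noisy Clustering}}
\author{Claude}
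\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the $k$-means problem for a density $f$ on $\R^d$ can be solved from a sample blurred by ordinary smooth noise. Under a margin assumption, if $f$ is $s$-H\"older and the total degree of ill-posedness is $\bar\beta>1/2$, the minimax excess risk is of order $n^{-(2s+2)/(2s+2\bar\beta+1)}$. This is polynomially smaller than the rate $n^{-s/(s+\bar\beta)}$, which Chichignoud and Loustau conjectured to be optimal. We also find the minimax rate $n^{-\theta}$ over anisotropic Nikol'skii classes. Its exponent is always larger than the best one previously available.

We then consider adaptation. A thresholding rule, which uses neither the smoothness nor the margin constant, attains $(\log n/n)^{\theta}$ on all these classes at once. A second lower bound shows that the logarithm cannot be removed.
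\end{abstract}

{\small\paragraph{keywords:} Adaptivity, anisotropy, deconvolution, $k$-means, minimax lower bounds, thresholding.}

\section{Introduction}

\paragraph{Motivation.}
In the deconvolution model one observes
\begin{equation}\label{model}
Z_i=X_i+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
where all the $X_i$ and $\epsilon_i$ are independent, the $X_i$ have an unknown density $f$ and the $\epsilon_i$ have a known density $\eta$. The cost of the noise depends on the feature of $f$ that one wants to recover. For $f$ itself, the rates go back to Fan \cite{Fan}, and the anisotropic theory is developed in \cite{CoLa,LW}. Integrals of $f$ are easier. On the line, distribution functions and quantiles were studied by Hall and Lahiri \cite{HL}, by Dattner, Goldenshluger and Juditsky \cite{DGJ}, and by Dattner, Rei\ss{} and Trabs \cite{DRT}. For an $s$-H\"older density and ill-posedness $\beta>1/2$, the optimal error for a quantile is $n^{-(s+1)/(2s+2\beta+1)}$ \cite{DRT}. A similar gain appears in Wasserstein deconvolution \cite{RS}, and in the recent work \cite{Sc} on multivariate distribution functions under $L_1$ loss.

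\paragraph{Noisy data.}
Our target is an optimal $k$-means codebook for $f$. With direct observations, Levrard \cite{Lev} obtained an excess risk of order $1/n$ under the regularity conditions of Pollard \cite{Pol}. For the model \eqref{model}, Loustau \cite{Lou} minimized a deconvolved empirical risk, a device introduced for discriminant analysis in \cite{LM}. Chichignoud and Loustau \cite{CL13} proved that this method attains $n^{-s/(s+\bar\beta)}$ over H\"older classes, where $\bar\beta=\sum_v\beta_v$ is the sum of the coordinatewise degrees of ill-posedness. Their main theorem gives the rate $(\log n/n)^{s/(s+\bar\beta)}$ for a data-driven bandwidth, computed with knowledge of the margin constant. They conjectured that both rates are optimal.

The best result we know of is Theorem 2 of their later paper \cite{CL15}. By comparing gradients of empirical risks, it dispenses with the margin constant and the logarithm, and gives the adaptive rate
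\begin{equation}\label{oldrate}
n^{-1/(1+\sum_v\beta_v/s_v)}
\end{equation}
over anisotropic $L_2$-Nikol'skii classes. The search for a lower bound is posed as an open problem in \cite{Lou,CL13}, and we are not aware of a solution.

\paragraph{Outlines.}
We show that \eqref{oldrate} is never optimal, and we identify the optimal rate. For smoothness $s=(s_1,\dots,s_d)$ measured in $L_p$, $2\le p\le\infty$, its exponent is
\begin{equation}\label{theta}
\theta=\min_{1\le i\le d}\ \frac{s_i+1-1/p}{s_i+1/2-1/p+\sum_{v=1}^d\beta_v\min(1,s_i/s_v)} .
\end{equation}
For $\bar\beta>1/2$ we prove the upper bound $(\log n/n)^\theta$ for an adaptive procedure. If in addition $\min_vs_v>1/p$, we prove that $n^{-\theta}$ is the minimax rate and that adaptation must cost this logarithmic factor. These conditions hold in the whole setting of \cite{CL13}. The lower bounds are proved for a family of noises containing the Laplace law.

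The gain has a simple source. The gradient of the $k$-means risk integrates $f$ against affine functions restricted to Vorono\"i cells. The earlier analyses use only that these test functions are bounded, whereas they also have bounded variation. At bandwidth $\lambda$ in the isotropic H\"older case, this turns a bias $\lambda^s$ into $\lambda^{s+1}$, and a standard deviation $\lambda^{-\bar\beta}/\sqrt n$ into $\lambda^{1/2-\bar\beta}/\sqrt n$. The same mechanism drives the univariate results quoted above. In our problem the cells are unknown and their faces may have any orientation. The worst orientation depends on $n$, and this produces the minimum in \eqref{theta}.

Several ingredients are borrowed. Controlling the excess risk through the gradient is the idea of \cite{CL15}. Tensor-product frequency decompositions are a known tool for anisotropy \cite{Neu,BPP}, and keeping or discarding whole resolution levels goes back to \cite{KPT}. The testing argument for the price of adaptation is that of Lepski \cite{Lep} and Brown and Low \cite{BL}.

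Section \ref{sec:NC} sets up the problem and the estimators. Section \ref{sec:minimax} gives the minimax rate, and Section \ref{sec:adapt} treats adaptation. Section \ref{sec:ext} records two further uses of the procedure and Section \ref{sec:concl} lists open questions. The proofs occupy Sections \ref{sec:proofs} and \ref{sec:app}.

\section{Noisy Clustering}\label{sec:NC}

\subsection{The problem}
We write $\|\cdot\|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm of a vector, and $\|\cdot\|_p$ for Lebesgue norms. Further, $\langle w,g\rangle=\int wg$, $\cF[g](t)=\int e^{it\cdot x}g(x)dx$ and $\N=\{0,1,\dots\}$. Throughout, $k\ge2$ and $n\ge3$, and $f$ is supported in the closed unit ball $\cB(0,1)$.

A codebook is an element $\bc=(c_1,\dots,c_k)$ of $\cC=\cB(0,1)^k$, and its loss at $x$ is $\gamma(\bc,x)=\min_l\|x-c_l\|^2$. Fix a smooth function $\phi:\R^d\to[0,1]$, equal to $1$ on $\cB(0,1)$ and supported in $\cB(0,2)$. For any locally integrable $g$, put
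\[
R_g(\bc)=\int\gamma(\bc,x)\phi(x)g(x)\,dx .
\]
Then $R_f$ is the usual clustering risk. Its minimizers, called oracles, form the set $\cM_f$. The excess risk is
\[
\cE_f(\bc)=R_f(\bc)-\min_{\cC}R_f\in[0,4].
\]

\subsection{The blockwise noisy $k$-means minimization}
Fix an even smooth function $\psi:\R\to[0,1]$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\psi_0=\psi$, and $\psi_m=\psi(2^{-m}\cdot)-\psi(2^{1-m}\cdot)$ for $m\ge1$. For $j\in\N^d$, set
\[
\Psi_j(t)=\prod_{v=1}^d\psi_{j_v}(t_v),\qquad \Delta_jg=\cF^{-1}\big[\Psi_j\cF[g]\big],\qquad f_j=\Delta_jf .
\]
The block $f_j$ has the real-valued unbiased estimator
\[
\hat f_j(x)=\frac1{(2\pi)^d}\int e^{-it\cdot x}\,\frac{\Psi_j(t)}{\cF[\eta](t)}\,\frac1n\sum_{i=1}^ne^{it\cdot Z_i}\,dt .
\]
Given a set $\cJ$ of indices, we define
\begin{equation}\label{est}
\hat f_{\cJ}=\sum_{j\in\cJ}\hat f_j,\qquad \hat\bc_{\cJ}\in\argmin_{\bc\in\cC}R_{\hat f_{\cJ}}(\bc),
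\end{equation}
where the minimizer is chosen measurably. The set $\cJ$ replaces the bandwidth. It will always be a subset of
\[
\cJ_n=\big\{j\in\N^d:\ 2^{|j|_\infty}\le n(\log n)^{-2k-2d}\big\}.
\]

Errors will be measured against the following test functions. Let $\cW$ consist of all
\begin{equation}\label{W}
w(x)=2(a-x_v)\,\phi(x)\prod_{l=1}^{k-1}\ind\{u_l\cdot x\le h_l\},\qquad |a|\le1,\quad v\le d,\quad\|u_l\|=1,\quad|h_l|\le3 .
\end{equation}
The choices $h_l=\pm3$ make a constraint void or impossible, so $0\in\cW$. We put
\[
\|g\|_\cW=\sup_{w\in\cW}|\langle w,g\rangle| .
\]
Let $V_l(\bc)$ be the Vorono\"i cell of $c_l$, with ties resolved in favour of the smallest index. The functions
\[
w_{\bc,l,v}(x)=2(c_{l,v}-x_v)\,\phi(x)\,\ind_{V_l(\bc)}(x)
\]
belong to $\cW$ up to null sets. They represent the gradient of $R_g$ (Lemma \ref{lem:grad}).

\section{Minimax rates for noisy clustering}\label{sec:minimax}

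\subsection{Main assumptions}
The two assumptions behind the upper bounds are those of \cite{CL13}, up to the normalization of $\rho$.

\medskip\noindent\textbf{Noise Assumption NA$(\rho,\beta)$.} For some $\rho>0$ and $\beta\in(0,\infty)^d$,
\[
|\cF[\eta](t)|\ge\rho\prod_{v=1}^d(1+t_v^2)^{-\beta_v/2},\qquad t\in\R^d .
\]

\noindent\textbf{Margin Assumption MA$(\kappa)$.} For all $\bc\in\cC$, $\ \dist(\bc,\cM_f)^2\le\kappa\,\cE_f(\bc)$.

\medskip
The margin assumption holds when $f$ is continuous and the Hessian of $R_f$ is positive definite at the oracles \cite{AGG}. This is the hypothesis used in \cite{CL15}.

\begin{definition}
Let $s\in(0,\infty)^d$, $p\in[2,\infty]$ and $L>0$. Let $m_v$ be the largest integer strictly below $s_v$, and $e_v$ the $v$-th basis vector. The Nikol'skii class $\cN_p(s,L)$ consists of the functions $f$ on $\R^d$ such that, for every $v$,
\[
\max_{0\le m\le m_v}\|\partial_v^mf\|_p\le L,\qquad
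\|\partial_v^{m_v}f(\cdot+ze_v)-\partial_v^{m_v}f\|_p\le L|z|^{s_v-m_v}\quad(z\in\R).
\]
\end{definition}

The isotropic H\"older class of \cite{CL13} is contained in $\cN_\infty((s,\dots,s),L)$. The classes of \cite{CL15} correspond to $p=2$, after rescaling the support.

Let $\cP=\cP(s,p,L,\kappa,M)$ be the set of densities $f\in\cN_p(s,L)$ which are supported in $\cB(0,1)$, satisfy \textbf{MA}$(\kappa)$, and have $\|f*\eta\|_\infty\le M$. The last condition is automatic with $M=\|\eta\|_\infty$ if the noise density is bounded, as in \cite{CL13}. It is automatic with $M=L$ if $f\le L$, as in \cite{CL15}. Let $\cP_Q$ be the set of $f\in\cP$ with $|\cM_f|\le Q$.

A lower bound requires that the noise really smooths to order $\beta$. The next assumption is used for that purpose only.

\medskip\noindent\textbf{Noise Assumption NB$(\beta)$.} We have $\eta(x)=\prod_v\eta_v(x_v)$, where each density $\eta_v$ is positive almost everywhere and $|\cF[\eta_v](t)|\le C(1+t^2)^{-\beta_v/2}$. Outside a bounded interval, $\eta_v$ is of class $C^{\lceil\beta_v\rceil}$ and $|\eta_v^{(m)}|\le C\eta_v$ for $m\le\lceil\beta_v\rceil$.

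\medskip
For every $\beta$, both \textbf{NA} and \textbf{NB} hold for the symmetrized Gamma laws $\cF[\eta_v](t)=(1+t^2)^{-\beta_v/2}$. Indeed, $\eta_v(x)$ is then proportional to $|x|^{(\beta_v-1)/2}K_{(\beta_v-1)/2}(|x|)$, where $K$ is the modified Bessel function. The Laplace law is the case $\beta_v=2$.

\subsection{Matching excess risk bounds}
Put $q=1-1/p\in[1/2,1]$. For $x\in[0,\infty)^d$ and $j\in\N^d$, define
\begin{equation}\label{AS}
A(x)=\max_vs_vx_v+q|x|_\infty,\qquad S(x)=\beta\cdot x-\tfrac12|x|_\infty,\qquad b_j=2^{-A(j)},\qquad\sigma_j=2^{S(j)} .
\end{equation}
Up to constants, $b_j$ bounds the error made by dropping block $j$, and $\sigma_j/\sqrt n$ bounds the standard deviation incurred by keeping it. This suggests the choice
\[
\cJ^*=\{j\in\cJ_n:\ \sigma_j/\sqrt n\le b_j\}.
\]

\begin{theorem}\label{th:up}
Assume \textbf{NA}$(\rho,\beta)$ with $\bar\beta>1/2$. Let $p\in[2,\infty]$ and $\min_vs_v>1/p$. With $\theta$ given by \eqref{theta}, there is a constant $C$, independent of $n$, such that
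\[
\sup_{f\in\cP_Q}\E\,\cE_f(\hat\bc_{\cJ^*})\le Cn^{-\theta}.
\]
\end{theorem}

\begin{theorem}\label{th:low}
Assume \textbf{NB}$(\beta)$ with $\bar\beta>1/2$. Let $p\in[2,\infty]$ and $\min_vs_v>1/p$. There are constants $L_0,\kappa_0,M_0$, depending only on $d,k,s,p$, with the following property. If $L\ge L_0$, $\kappa\ge\kappa_0$, $M\ge\min(M_0,\|\eta\|_\infty)$ and $Q\ge k!$, then
\[
\liminf_{n\to\infty}\ n^{\theta}\,\inf_{\check\bc}\sup_{f\in\cP_Q}\E\,\cE_f(\check\bc)>0,
\]
where the infimum runs over all estimators based on $Z_1,\dots,Z_n$.
\end{theorem}

When $\bar\beta>1/2$ we have $\theta<1$, as one sees by taking the index $i$ with the largest $s_i$. To compare with \eqref{oldrate}, let $\Sigma=\sum_v\beta_v/s_v$. The $i$-th ratio in \eqref{theta} has numerator $s_i+q$, and its denominator is at most $s_i(1+\Sigma)+q-1/2<(s_i+q)(1+\Sigma)$. Hence
\[
\theta>\frac1{1+\sum_v\beta_v/s_v}\qquad\text{for all }s,p,\beta .
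\]
In the isotropic H\"older case,
\[
\theta=\frac{2s+2}{2s+2\bar\beta+1}>\frac s{s+\bar\beta},
\]
so the minimax conjecture of \cite{CL13} is false. The densities used for Theorem \ref{th:low} then also satisfy the bounds on mixed derivatives required in \cite{CL13}. Thus $n^{-\theta}$ is the minimax rate over that H\"older class as well.

For example, take Laplace noise. With $d=1$ and a Lipschitz density, the exponent rises from $1/3$ to $4/7$. With $d=2$, $p=2$ and $s=(1,2)$, it rises from $1/4$ to $3/8$.

\section{Block Selection}\label{sec:adapt}

The set $\cJ^*$ depends on $(s,p)$. We now let the data decide, by keeping a block when its effect on the test functions exceeds its noise level. Define
\begin{equation}\label{rule}
\tau_j=C_0\,\sigma_j\sqrt{\frac{\log n}n},\qquad
\hat\cJ=\big\{j\in\cJ_n:\ \|\hat f_j\|_\cW>2\tau_j\big\}.
\end{equation}
Here $C_0$ is the constant of Proposition \ref{prop:var}, or any larger one. It depends only on $d,k,\rho,\beta,M$ and on the fixed functions $\phi,\psi$. In particular, the rule involves none of $s,p,L,\kappa$, and it needs no upper bound on the smoothness.

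\begin{theorem}\label{th:adapt}
Assume \textbf{NA}$(\rho,\beta)$. For all $s\in(0,\infty)^d$, $p\in[2,\infty]$ and $L,\kappa>0$, there is a constant $C$, independent of $n$, such that
\[
\sup_{f\in\cP}\E\,\cE_f(\hat\bc_{\hat\cJ})\le
\begin{cases}
C\left(\dfrac{\log n}n\right)^{\theta}&\text{if }\bar\beta>1/2,\\[3mm]
C\,\dfrac{(\log n)^3}n&\text{if }\bar\beta\le1/2 .
\end{cases}
\]
\end{theorem}

In both cases the bound is smaller than \eqref{oldrate} by a power of $n$. No restriction on the number of oracles is needed.

The logarithm of \cite{CL13} was removed in \cite{CL15}, at the slower rate \eqref{oldrate}. At the optimal rate it is unavoidable.

\begin{theorem}\label{th:log}
Work under the assumptions of Theorem \ref{th:low}. Let $\cP'_Q$ be a second class, with parameters $(s',p',L',\kappa,M)$ and $L'\ge L_0(d,k,s',p')$. Suppose that estimators $\check\bc_n$ satisfy $\sup_{f\in\cP'_Q}\E\,\cE_f(\check\bc_n)=O(n^{-\theta'})$ for some $\theta'>\theta$. Then
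\[
\liminf_{n\to\infty}\Big(\frac n{\log n}\Big)^{\theta}\sup_{f\in\cP_Q}\E\,\cE_f(\check\bc_n)>0 .
\]
\end{theorem}

So an estimator that is optimal on a class with a larger exponent, even only up to logarithms, cannot improve on the rate of Theorem \ref{th:adapt} over $\cP_Q$.

\section{Extension of the selection rule}\label{sec:ext}

Theorem \ref{th:adapt} follows from a bound on $\hat f_{\hat\cJ}$ in which the margin assumption plays no part.

\begin{theorem}\label{th:W}
Assume \textbf{NA}$(\rho,\beta)$. Let $f\in\cN_p(s,L)$ be a density with $\|f*\eta\|_\infty\le M$. With probability at least $1-n^{-2}$,
\[
\|\hat f_{\hat\cJ}-f\|_\cW\le Cr_n,\qquad
r_n=\begin{cases}(\log n/n)^{\theta/2}&\text{if }\bar\beta>1/2,\\ (\log n)^{3/2}n^{-1/2}&\text{if }\bar\beta\le1/2,\end{cases}
\]
where $C$ depends neither on $n$ nor on $f$.
\end{theorem}

\paragraph{Example 1: Flat minima.} Suppose only that $\dist(\bc,\cM_f)^{\alpha}\le\kappa\,\cE_f(\bc)$ on $\cC$, for some unknown $\alpha\ge2$. By \eqref{basic} below, the same estimator satisfies $\cE_f(\hat\bc_{\hat\cJ})\le Cr_n^{\alpha/(\alpha-1)}$ on the event of Theorem \ref{th:W}.

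\paragraph{Example 2: Cluster weights.} Subtracting the functions \eqref{W} with $a=1$ and $a=-1$ gives $4\phi\ind_P$, where $P$ is the polyhedron in \eqref{W}. Hence $\int_P\phi\hat f_{\hat\cJ}$ estimates $\bP(X_1\in P)$ within $Cr_n$, simultaneously for all half-spaces and all Vorono\"i cells. This includes the cells of the estimated codebook.

\section{Conclusion}\label{sec:concl}

For $\bar\beta>1/2$ and $\min_vs_v>1/p$, the minimax rate of noisy clustering is $n^{-\theta}$ and the optimal adaptive rate is $(\log n/n)^\theta$. This settles both conjectures of \cite{CL13}: the conjectured exponent can be improved, while the conjectured logarithmic price of adaptation is real.

Some questions remain. When $\min_vs_v\le1/p$ or $\bar\beta\le1/2$, Theorem \ref{th:adapt} improves on \eqref{oldrate}, but we do not claim that it is sharp. The noise law is assumed known, and supersmooth noise is not treated. Finally, our results are statistical: \eqref{est} and \eqref{rule} involve nonconvex optimization, and we have not tried to make $C_0$ or $\cJ_n$ suitable for small samples.

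\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants which may change from line to line. They never depend on $n$, $j$, $w$, or on $f$ within its class. After permuting the coordinates we may assume $s_1\le\dots\le s_d$.

\subsection{Basic Results}
Let $\tilde\Delta_j$ be the Fourier multiplier with symbol $\tilde\Psi_j(t)=\prod_v(\psi_{j_v-1}+\psi_{j_v}+\psi_{j_v+1})(t_v)$, where $\psi_{-1}=0$. This symbol equals $1$ on the support of $\Psi_j$. For $w\in\cW$, put
\[
\omega_j(w)=2^{|j|_\infty}\|\tilde\Delta_jw\|_1 .
\]
Lemma \ref{lem:poly} in the Appendix shows that
\begin{equation}\label{omega}
\omega_j(w)\le C,\qquad\|\tilde\Delta_jw\|_\infty\le C,\qquad\|\Delta_jw\|_2\le C\,2^{-|j|_\infty/2}\omega_j(w)^{1/2}.
\end{equation}

\begin{proposition}[Bias control]\label{prop:bias}
Let $f\in\cN_p(s,L)$ be a density and $w\in\cW$. Then $\langle w,f\rangle=\sum_j\langle w,f_j\rangle$, and
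\[
|\langle w,f_j\rangle|\le Cb_j\,\omega_j(w)^{1/2},\qquad\sum_{j\notin\cJ_n}\|f_j\|_\cW\le Cn^{-1/2}.
\]
\end{proposition}

\begin{proof}
The operator $\Delta_j$ is a composition of univariate convolutions whose kernels have bounded $L_1$ norms. If $j_v\ge1$, the $v$-th kernel is the dilation at scale $2^{-j_v}$ of a fixed Schwartz function all of whose moments vanish. Taylor's formula in the variable $x_v$ and Minkowski's inequality then give $\|f_j\|_p\le CL2^{-s_vj_v}$. This bound is trivial if $j_v=0$, so it holds for every $v$. By H\"older's inequality and \eqref{omega},
\[
|\langle w,f_j\rangle|=|\langle\tilde\Delta_jw,f_j\rangle|\le\|\tilde\Delta_jw\|_1^{q}\,\|\tilde\Delta_jw\|_\infty^{1-q}\,\|f_j\|_p\le Cb_j\,\omega_j(w)^q .
\]
Since $q\ge1/2$ and $\omega_j(w)\le C$, the first bound follows. The second holds because $b_j\le2^{-(s_1+q)|j|_\infty}$ and $s_1+q>1/2$. Finally, $\sum_{|j|_\infty\le m}f_j$ is the convolution of $f$ with an approximate identity, so it tends to $f$ in $L_1$.
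\end{proof}

\begin{proposition}[Variance control]\label{prop:var}
Assume \textbf{NA}$(\rho,\beta)$ and $\|f*\eta\|_\infty\le M$. For every $w\in\cW$ and $j\in\N^d$,
\begin{equation}\label{var}
\E\langle w,\hat f_j-f_j\rangle^2\le C\sigma_j^2\,\omega_j(w)/n .
\end{equation}
There is an event $\Omega_n$ of probability at least $1-n^{-2}$ on which, for all $j\in\cJ_n$ and $w,w'\in\cW$,
\begin{align}
|\langle w-w',\hat f_j-f_j\rangle|&\le\frac C{\sqrt n}\Big(2^{\beta\cdot j}\|\Delta_j(w-w')\|_2\sqrt{\log n}+\sigma_j(\log n)^{-d}\Big),\label{incr}\\
|\langle w,\hat f_j-f_j\rangle|&\le C\sigma_j\sqrt{\frac{\log n}n}\Big(\omega_j(w)^{1/2}+(\log n)^{-d}\Big)\le C_0\,\sigma_j\sqrt{\frac{\log n}n}.\label{unif}
\end{align}
The constants depend only on $d,k,\rho,\beta,M,\phi,\psi$.
\end{proposition}

\begin{proof}
For $g\in L_1\cap L_2$ we have $\langle g,\hat f_j\rangle=n^{-1}\sum_iG_{j,g}(Z_i)$, where
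\[
G_{j,g}(z)=\frac1{(2\pi)^d}\int e^{it\cdot z}\,\frac{\cF[g](-t)\Psi_j(t)}{\cF[\eta](t)}\,dt .
\]
On the support of $\Psi_j$ we have $1/|\cF[\eta]|\le C2^{\beta\cdot j}$. Plancherel's identity gives
\[
\E\,G_{j,g}(Z_1)^2\le M\|G_{j,g}\|_2^2\le C\,2^{2\beta\cdot j}\|\Delta_jg\|_2^2 .
\]
With \eqref{omega}, this proves \eqref{var}.

Now let $j\in\cJ_n$ and $g=w-w'$. The support of $\Psi_j$ lies in $[-2n,2n]^d$, so Lemma \ref{lem:poly}(iii) gives $\|G_{j,g}\|_\infty\le C2^{\beta\cdot j}(\log n)^{k-1}$.

For each $v$, the function \eqref{W} depends on its parameters in a Lipschitz way in $L_1$, and the parameters range over a compact set. So the differences $w-w'$ admit an $n^{-d-1}$-net in $L_1$, made of at most $n^C$ such differences. Apply Bernstein's inequality with a union bound over this net and over $\cJ_n$. With probability at least $1-n^{-2}$, all $g$ in the net and all $j\in\cJ_n$ satisfy
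\begin{equation}\label{bern}
|\langle g,\hat f_j-f_j\rangle|\le C\,2^{\beta\cdot j}\Big(\|\Delta_jg\|_2\sqrt{\frac{\log n}n}+\frac{(\log n)^k}n\Big).
\end{equation}
If $g,g'$ are two differences with $\|g-g'\|_1\le n^{-d-1}$, then
\[
\|G_{j,g-g'}\|_\infty\le C2^{\beta\cdot j}n^d\|g-g'\|_1\le C2^{\beta\cdot j}/n,\qquad\|\Delta_j(g-g')\|_2\le\|g-g'\|_2\le C/n .
\]
Hence \eqref{bern} extends to all differences. By the definition of $\cJ_n$,
\[
2^{\beta\cdot j}(\log n)^k/n=\sigma_j2^{|j|_\infty/2}(\log n)^k/n\le\sigma_jn^{-1/2}(\log n)^{-d},
\]
which gives \eqref{incr}. Taking $w'=0$ and using \eqref{omega} gives \eqref{unif}.
\end{proof}

The next proposition is where the exponent \eqref{theta} arises.

\begin{proposition}[Trade-off]\label{prop:trade}
Let $\bar\beta>1/2$ and $0<\varepsilon\le1$. Then $\min(b_j,\varepsilon\sigma_j)\le\varepsilon^\theta$ for all $j$, and
\[
\sup_{w\in\cW}\ \sum_{j\in\N^d}\min\big(b_j\,\omega_j(w)^{1/2},\ \varepsilon\sigma_j\big)\le C\varepsilon^\theta ,
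\]
with $C$ independent of $\varepsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: the critical frequencies.} Put $\Lambda=1/\theta-1>0$. For $T\in[s_1,s_d]$, define
\[
y(T)=\big(\min(1,T/s_v)\big)_{v\le d},\qquad z(T)=\frac{y(T)}{T+q},\qquad F(T)=\frac{S(y(T))}{A(y(T))}=\frac{\beta\cdot y(T)-1/2}{T+q}.
\]
On each interval $[s_i,s_{i+1}]$, the function $F$ is a ratio of affine functions, hence monotone. Therefore $\max F=\max_iF(s_i)$, and this equals $\Lambda$ by \eqref{theta}.

Let $x\in[0,\infty)^d\setminus\{0\}$ and $T=\max_vs_vx_v/|x|_\infty\in[s_1,s_d]$. Coordinatewise, $x\le|x|_\infty\,y(T)=A(x)z(T)$. Consequently
\begin{equation}\label{D}
D(x):=\Lambda A(x)-S(x)\ge F(T)A(x)-S(x)=\beta\cdot\big(A(x)z(T)-x\big)\ge c\,\|x-A(x)z(T)\| .
\end{equation}
In particular $D\ge0$ on $[0,\infty)^d$.

Let $\Gamma=\{z(T):s_1\le T\le s_d\}$ and $H=\theta\log_2(1/\varepsilon)$. Put $\varrho_j=\dist(j,H\Gamma)$ and $t_j=A(j)-H$. Since $\Gamma$ is bounded, \eqref{D} gives $\varrho_j\le C(|t_j|+D(j))$, and this also holds for $j=0$. Moreover,
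\[
b_j=\varepsilon^\theta\,2^{-t_j},\qquad\varepsilon\sigma_j=\varepsilon^\theta\,2^{\Lambda t_j-D(j)},\qquad\max\big(t_j,\,D(j)-\Lambda t_j\big)\ge c\big(|t_j|+D(j)\big).
\]
We conclude that
\begin{equation}\label{decay}
\min(b_j,\varepsilon\sigma_j)\le\varepsilon^\theta\,2^{-c\varrho_j},
\end{equation}
which proves the first claim.

\emph{Step 2: reduction.} Fix $w$, write $\omega_j=\omega_j(w)$, and let $I_j$ be the $j$-th term of the sum. By \eqref{omega} and \eqref{decay}, $I_j\le C\varepsilon^\theta2^{-c\varrho_j}$. Since $D(j)\ge0$ and $\theta\Lambda=1-\theta$, we also have
\[
I_j\le(b_j\omega_j^{1/2})^{1-\theta}(\varepsilon\sigma_j)^\theta\le\varepsilon^\theta\omega_j^{(1-\theta)/2}.
\]
Taking the geometric mean of the two bounds gives
\[
I_j\le C\varepsilon^\theta\,\omega_j^{\alpha}\,2^{-c_1\varrho_j}
\]
for some constants $\alpha,c_1>0$. As $\omega_j\le C$, we may decrease $\alpha$ so that $6\alpha\le c_1$. It remains to bound $\sum_j\omega_j^\alpha2^{-c_1\varrho_j}$ uniformly in $H$ and $w$. If $s_1=s_d$, then $\Gamma$ is a single point and this is immediate. From now on, assume $s_1<s_d$.

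\emph{Step 3: blocks aligned with a face.} The set $\Gamma$ is a polygonal line. The linear form $\ell(x)=x_1-x_d$ is strictly monotone along it, because $\ell(z(T))=(1-T/s_d)/(T+q)$. Hence
\[
\|z-z'\|\le C|\ell(z)-\ell(z')|\qquad\text{for all }z,z'\in H\Gamma,
\]
with $C$ independent of $H$. Let $\mathcal R(w)$ be the set given by Lemma \ref{lem:poly}(ii); it has at most $k-1$ elements. Fix $r\in\mathcal R(w)$, and let $z^*$ minimize $|\ell-r|$ on $H\Gamma$.

Suppose $|\ell(j)-r|\le5$, and let $z$ be a point of $H\Gamma$ nearest to $j$. Then $|\ell(z^*)-r|\le|\ell(z)-r|\le5+2\varrho_j$. It follows that $\|j-z^*\|\le C(1+\varrho_j)$. These indices therefore contribute at most $C\sum_j2^{-c\|j-z^*\|}\le C$.

\emph{Step 4: the other blocks.} For the remaining indices, Lemma \ref{lem:poly}(ii) gives $\omega_j\le C2^{E(j)}$, where $E(x)=|x|_\infty-x_1-\min(x_1,x_d)$. The function $E$ is $3$-Lipschitz. On $H\Gamma$ we have $E(x)=-x_d\le-cH$. Thus $\omega_j\le C2^{-cH+3\varrho_j}$, and these indices contribute at most
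\[
C\,2^{-\alpha cH}\sum_j2^{-c_1\varrho_j/2}\le C\,2^{-\alpha cH}(1+H)^d\le C .\qedhere
\]
\end{proof}

We finally pass from test functions to codebooks. Let $\hat\bc$ minimize $R_g$ over $\cC$, and let $\bc^*\in\cM_f$ be an oracle nearest to $\hat\bc$. Then $\cE_f(\hat\bc)\le R_{f-g}(\hat\bc)-R_{f-g}(\bc^*)$, so Lemma \ref{lem:grad}(i) gives
\begin{equation}\label{basic}
\cE_f(\hat\bc)\le\sqrt{kd}\,\|\hat\bc-\bc^*\|\sup_{\bc\in[\bc^*,\hat\bc]}\max_{l,v}|\langle w_{\bc,l,v},g-f\rangle| .
\end{equation}
Under \textbf{MA}$(\kappa)$ we have $\|\hat\bc-\bc^*\|^2\le\kappa\,\cE_f(\hat\bc)$, and therefore
\begin{equation}\label{basic2}
\cE_f(\hat\bc)\le\kappa kd\sup_{\bc\in[\bc^*,\hat\bc]}\max_{l,v}\langle w_{\bc,l,v},g-f\rangle^2\le\kappa kd\,\|g-f\|_\cW^2 .
\end{equation}
We shall use repeatedly that $|\cJ_n|\le C(\log n)^d$, and that
\begin{equation}\label{kept}
\varepsilon\sigma_j\le Cb_j\quad\Longrightarrow\quad\varepsilon\sigma_j\,\omega_j(w)^{1/2}\le C'\min\big(b_j\omega_j(w)^{1/2},\varepsilon\sigma_j\big).
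\end{equation}

\subsection{Proof of Theorem \ref{th:up}}
Let $\varepsilon=n^{-1/2}$, $\hat\bc=\hat\bc_{\cJ^*}$ and $Y(w)=\sum_{j\in\cJ^*}\langle w,\hat f_j-f_j\rangle$. If $j\in\cJ_n\setminus\cJ^*$, then $b_j<\varepsilon\sigma_j$. Propositions \ref{prop:bias} and \ref{prop:trade}, together with $\theta<1$, give
\begin{equation}\label{t1bias}
|\langle w,\hat f_{\cJ^*}-f\rangle-Y(w)|\le C\varepsilon^\theta\qquad\text{for all }w\in\cW .
\end{equation}
By \eqref{kept} and Proposition \ref{prop:trade},
\[
\sum_{j\in\cJ^*}\varepsilon\sigma_j\omega_j(w)^{1/2}\le C\varepsilon^\theta,\qquad\max_{j\in\cJ^*}\varepsilon\sigma_j\le\varepsilon^\theta .
\]
Hence \eqref{var} and Minkowski's inequality show that
\begin{equation}\label{t1var}
\E\,Y(w)^2\le C\varepsilon^{2\theta}\qquad\text{for each fixed }w\in\cW .
\end{equation}
On $\Omega_n$, \eqref{unif} gives $\sup_w|Y(w)|\le C\varepsilon^\theta\sqrt{\log n}$. By \eqref{t1bias}, \eqref{basic2} and the margin assumption, we obtain the preliminary bound
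\[
\|\hat\bc-\bc^*\|\le\delta_n:=C\varepsilon^\theta\sqrt{\log n}\qquad\text{on }\Omega_n .
\]

We now show that $Y$ hardly varies at this scale. For $\bc\in[\bc^*,\hat\bc]$, parts (ii) and (iii) of Lemma \ref{lem:grad} give $\|w_{\bc,l,v}-w_{\bc^*,l,v}\|_1\le C\delta_n$. The elements of $\cW$ are uniformly bounded, so
\[
\|\Delta_j(w_{\bc,l,v}-w_{\bc^*,l,v})\|_2\le C\delta_n^{1/2}.
\]
Put $\nu=s_1+q$, and note that $\nu>1$ because $s_1>1/p$. For $j\in\cJ^*$ we have $\varepsilon\sigma_j\le b_j\le2^{-\nu|j|_\infty}$, whence
\[
\varepsilon\,2^{\beta\cdot j}=\varepsilon\sigma_j\,2^{|j|_\infty/2}\le(\varepsilon\sigma_j)^{1-1/(2\nu)}\le\varepsilon^{\theta(1-1/(2\nu))}.
\]
Summing \eqref{incr} over $\cJ^*$, we find on $\Omega_n$ that
\[
|Y(w_{\bc,l,v})-Y(w_{\bc^*,l,v})|\le C\varepsilon^\theta\Big(\varepsilon^{\theta(1-1/\nu)/2}(\log n)^{d+3/4}+1\Big)\le C\varepsilon^\theta .
\]
Inserting this and \eqref{t1bias} in the first inequality of \eqref{basic2} yields
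\[
\cE_f(\hat\bc)\le C\varepsilon^{2\theta}+C\sum_{\bc'\in\cM_f}\sum_{l,v}Y(w_{\bc',l,v})^2+4\cdot\ind_{\Omega_n^c}.
\]
The sum has at most $Qkd$ terms, and their test functions are deterministic. Taking expectations and using \eqref{t1var} completes the proof.\qed

\subsection{Proof of Theorems \ref{th:adapt} and \ref{th:W}}
Let $\varepsilon=\sqrt{\log n/n}$. We work on $\Omega_n$, where $\|\hat f_j-f_j\|_\cW\le\tau_j$ for all $j\in\cJ_n$. Fix $w\in\cW$ and suppose first that $\bar\beta>1/2$.

If $j\in\cJ_n\setminus\hat\cJ$, then $\|f_j\|_\cW\le3\tau_j$. With Proposition \ref{prop:bias}, this gives
\[
|\langle w,f_j\rangle|\le C\min\big(b_j\omega_j(w)^{1/2},\varepsilon\sigma_j\big).
\]
If $j\in\hat\cJ$, then $\tau_j<\|f_j\|_\cW\le Cb_j$. By \eqref{unif}, \eqref{kept} and the first claim of Proposition \ref{prop:trade},
\[
|\langle w,\hat f_j-f_j\rangle|\le C\min\big(b_j\omega_j(w)^{1/2},\varepsilon\sigma_j\big)+C\varepsilon^\theta(\log n)^{-d}.
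\]
Sum over $\cJ_n$ with Proposition \ref{prop:trade}, and bound the blocks outside $\cJ_n$ with Proposition \ref{prop:bias}. This gives $|\langle w,\hat f_{\hat\cJ}-f\rangle|\le C\varepsilon^\theta$, uniformly in $w$.

Suppose now that $\bar\beta\le1/2$. Each block in $\cJ_n$, kept or not, contributes at most $3\tau_j$. Since $S(j)\le-\sum_v\beta_v(|j|_\infty-j_v)$, we have $\sum_{|j|_\infty=m}\sigma_j\le C$ for every $m$. Hence $\sum_{j\in\cJ_n}\tau_j\le C\varepsilon\log n$. This proves Theorem \ref{th:W}.

Theorem \ref{th:adapt} follows from \eqref{basic2} on $\Omega_n$, and from $\cE_f\le4$ on its complement.\qed

\subsection{Proof of Theorems \ref{th:low} and \ref{th:log}}
Both results rest on one construction.

\begin{proposition}[Two hypotheses]\label{prop:two}
Under the assumptions of Theorem \ref{th:low}, there are constants $c_2,C_2>0$ such that, for every small enough $\delta>0$, one can find $f_0,f_1\in\cP_Q$ with
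\[
\inf_{\bc\in\cC}\big(\cE_{f_0}(\bc)+\cE_{f_1}(\bc)\big)\ge2c_2\delta^2,\qquad\int\frac{(f_1*\eta-f_0*\eta)^2}{f_0*\eta}\le C_2\,\delta^{2/\theta}.
\]
Moreover, $f_0$ belongs to the class $\cP'_Q$ of Theorem \ref{th:log}.
\end{proposition}

\begin{proof}
Let $i$ attain the minimum in \eqref{theta}. With $y(\cdot)$ as in Proposition \ref{prop:trade}, put $y=y(s_i)$. Then $A(y)=s_i+q$ and $A(y)+S(y)=A(y)/\theta$. Define
\[
N=\delta^{-1/(s_i+q)},\qquad\xi=(N^{y_1},\dots,N^{y_d}),\qquad u=\xi/\|\xi\|,\qquad\mu=N\delta=N^{1/p-s_i}.
\]
We have $N\le\|\xi\|\le\sqrt d\,N$. Since $s_i>1/p$, we also have $\mu\le1$ for $\delta\le1$. None of the constants below depends on $u$.

\emph{Step 1: densities satisfying the margin assumption.} Let $r_0=1/(2k)$ and $r=r_0/(32\sqrt k)$. Let $\zeta$ be a smooth radial probability density, positive exactly on $\{\|x\|<r\}$. Put
\[
a_1=-r_0u,\qquad a_2=r_0u,\qquad a_l=l\,r_0u\quad(3\le l\le k),\qquad f_*=\frac1k\sum_{l=1}^k\zeta(\cdot-a_l).
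\]
Let $\ba=(a_1,\dots,a_k)$ and $U=\{\bc:\|c_l-a_l\|\le r_0/8\text{ for all }l\}\subset\cC$. For $\bc\in U$, the ball $\cB(a_l,r)$ lies in $V_l(\bc)$, so
\[
R_{f_*}(\bc)=\frac1k\|\bc-\ba\|^2+R_{f_*}(\ba),\qquad R_{f_*}(\ba)\le r^2 .
\]
If no permutation of $\bc$ lies in the interior of $U$, some $a_l$ is at distance at least $r_0/8$ from all the centers. In that case $R_{f_*}(\bc)\ge(r_0/8-r)^2/k\ge9r^2$.

Now consider $f=(1-\alpha)f_*+\alpha\zeta'$, where $\zeta'$ is any probability density with $\zeta'\le2\zeta$. Codebooks in $U$ have centers at least $3r_0/4$ apart. By parts (i) and (ii) of Lemma \ref{lem:grad}, $R_{\zeta'}$ is differentiable on $U$, its gradient is $(\langle w_{\bc,l,v},\zeta'\rangle)_{l,v}$, and this gradient is $C$-Lipschitz. Also $0\le R_{\zeta'}\le4$. We may therefore fix $\alpha=\alpha(d,k)>0$ so small that:
\begin{itemize}
\item on $U$, $R_f$ is $(1/k)$-strongly convex and $\nabla R_f$ is $(3/k)$-Lipschitz;
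\item $R_f(\bc)\ge R_f(\ba)+r^2$ whenever no permutation of $\bc$ lies in the interior of $U$.
\end{itemize}
Thus $\cM_f$ consists of the $k!$ permutations of one interior point $\bc^f$ of $U$. On $U$ we have $\cE_f(\bc)\ge\|\bc-\bc^f\|^2/(2k)$. Outside the permutations of $U$ we have $\cE_f\ge r^2$. As $\cC$ has squared diameter $4k$, \textbf{MA}$(\kappa_0)$ holds with $\kappa_0=4k/r^2$.

\emph{Step 2: the two hypotheses.} Fix a smooth probability density $\varpi$ supported in $(1,2)$, and let $h(z)=\int\sin(\tau z)\varpi(\tau)d\tau$. Then $h$ is an odd Schwartz function, $|h|\le1$, and $\int_0^\infty h=\int\varpi(\tau)\tau^{-1}d\tau>0$. Define
\[
f_0=(1-\alpha)f_*+\alpha\zeta,\qquad g(x)=\alpha\mu\,\zeta(x)\,h(\xi\cdot x),\qquad f_1=f_0+g .
\]
The function $g$ is odd and $|g|\le\alpha\zeta$. So both $f_0$ and $f_1$ are densities of the form treated in Step 1. They are supported in $\cB(0,1)$ and bounded by $M_0=2\|\zeta\|_\infty$.

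The density $f_0$ is a mixture of translates of $\zeta$. It therefore belongs to every Nikol'skii class with a large enough radius, uniformly in $u$. For $g$, Leibniz' rule gives, for every $m$,
\[
\|\partial_v^mg\|_p\le C_m\,\mu N^{-1/p}\xi_v^m=C_mN^{-s_i}\xi_v^m .
\]
Since $\xi_v\ge1$ and $\xi_v^{s_v}\le N^{s_i}$, this is bounded for $m\le m_v$. Moreover,
\[
\|\partial_v^{m_v}g(\cdot+ze_v)-\partial_v^{m_v}g\|_p\le CN^{-s_i}\xi_v^{m_v}\min(1,|z|\xi_v)\le C|z|^{s_v-m_v}.
\]
Hence $f_0,f_1\in\cP_Q$ and $f_0\in\cP'_Q$ for a suitable $L_0$. In the isotropic H\"older case, the same computation applies to mixed derivatives.

\emph{Step 3: separation.} Write $\bc^0=\bc^{f_0}$ and $\bc^1=\bc^{f_1}$. For $\bc\in U$, the center nearest to a point of $\cB(0,r)$ is $c_1$ or $c_2$. So the restriction of $R_{f_0}$ to $U$ is invariant under $(c_1,c_2)\mapsto(-c_2,-c_1)$. It is also invariant under the reflection of all centers through the line $\R u$. By uniqueness of the minimizer, $c^0_2=-c^0_1=r_1u$ for some $r_1\ge7r_0/8$. By rotation invariance, $r_1$ does not depend on $u$.

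Inside $\cB(0,r)$, the first cell of $\bc^0$ is thus $\{u\cdot x\le0\}$. Let $\bar\zeta$ be the one-dimensional marginal of $\zeta$. Since $\nabla R_{f_0}(\bc^0)=0$,
\[
u\cdot\nabla_{c_1}R_{f_1}(\bc^0)=-2\int_{u\cdot x\le0}(r_1+u\cdot x)\,g(x)\,dx
=-\frac{2\alpha\mu}{\|\xi\|}\int_{-\infty}^0\Big(r_1+\frac z{\|\xi\|}\Big)\bar\zeta\Big(\frac z{\|\xi\|}\Big)h(z)\,dz .
\]
As $\delta\to0$, the last integral tends to $-r_1\bar\zeta(0)\int_0^\infty h\ne0$. Hence $\|\nabla R_{f_1}(\bc^0)\|\ge c\mu/N=c\delta$ for small $\delta$.

The gradient $\nabla R_{f_1}$ is Lipschitz on $U$ and vanishes at $\bc^1$, so $\|\bc^0-\bc^1\|\ge c\delta$. Distinct permutations of $U$ are at distance at least $3r_0/4$, so $\dist(\cM_{f_0},\cM_{f_1})\ge c\delta$. The first claim now follows from \textbf{MA}$(\kappa_0)$ for $f_0$ and for $f_1$.

\emph{Step 4: the $\chi^2$ divergence.} We have
\[
|\cF[g](t)|\le C\mu\int_{1\le|\tau|\le2}|\cF[\zeta](t-\tau\xi)|\,d\tau .
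\]
For $|\tau|\ge1$, the inequality $1+\tau^2\xi_v^2\le2(1+t_v^2)(1+(t_v-\tau\xi_v)^2)$ gives
\[
\prod_v(1+t_v^2)^{-\beta_v/2}\le CN^{-\beta\cdot y}\,(1+\|t-\tau\xi\|)^{\bar\beta}.
\]
As $\cF[\zeta]$ decreases rapidly, we obtain
\[
|\cF[g](t)|\prod_v(1+t_v^2)^{-\beta_v/2}\le C\mu N^{-\beta\cdot y}I(t),\qquad I(t)=\int_{1\le|\tau|\le2}\frac{d\tau}{(1+\|t-\tau\xi\|)^{d+1}} .
\]
Here $\|I\|_1\le C$ and $\|I\|_\infty\le C/\|\xi\|$, so $\|I\|_2^2\le C/N$. The density $f_0$ is bounded below on a fixed cube centered at the origin. Lemma \ref{lem:chi} therefore gives
\[
\int\frac{(g*\eta)^2}{f_0*\eta}\le C\mu^2N^{-2\beta\cdot y-1}=CN^{-2(A(y)+S(y))}=C\delta^{2/\theta}.\qedhere
\]
\end{proof}

Let $\bP_0,\bP_1$ be the laws of the sample under $f_0,f_1$. For an estimator $\check\bc$, let $B=\{\cE_{f_0}(\check\bc)\ge c_2\delta^2\}$. On $B^c$ we have $\cE_{f_1}(\check\bc)\ge c_2\delta^2$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:two},
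\begin{equation}\label{test}
\bP_1(B)^2\le\bP_0(B)\,\big(1+C_2\delta^{2/\theta}\big)^n\le\bP_0(B)\exp\big(C_2n\delta^{2/\theta}\big).
\end{equation}

For Theorem \ref{th:low}, take $\delta=n^{-\theta/2}$. By \eqref{test}, either $\bP_0(B)\ge e^{-C_2}/4$ or $\bP_1(B^c)\ge1/2$. In both cases, one of the two expected excess risks is at least $cn^{-\theta}$.

For Theorem \ref{th:log}, take $\delta^{2/\theta}=(\theta'-\theta)\log n/(2C_2n)$. Since $f_0\in\cP'_Q$, Markov's inequality gives $\bP_0(B)\le Cn^{-\theta'}\delta^{-2}\le Cn^{\theta-\theta'}$. By \eqref{test}, $\bP_1(B)^2\le Cn^{(\theta-\theta')/2}\to0$. For large $n$, the expected excess risk under $f_1$ is therefore at least $c_2\delta^2/2\ge c(\log n/n)^\theta$.\qed

\section{Appendix}\label{sec:app}

The first lemma collects the facts about Vorono\"i cells used above.

\begin{lemma}\label{lem:grad}
\begin{itemize}
\item[(i)] For $\bc,\bc'\in\cC$ and $g$ locally integrable,
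\[
R_g(\bc')-R_g(\bc)=\sum_{l,v}(c'_{l,v}-c_{l,v})\int_0^1\langle w_{\bc+t(\bc'-\bc),l,v},\,g\rangle\,dt .
\]
\item[(ii)] If the centers of $\bc\in\cC$ are at least $r>0$ apart, then $\|w_{\bc',l,v}-w_{\bc,l,v}\|_1\le C\|\bc'-\bc\|/r$ for all $\bc'\in\cC$.
\item[(iii)] If \textbf{MA}$(\kappa)$ holds and $|\cM_f|\le Q$, the centers of each oracle are at least $1/(4\kappa k^2Q^2)$ apart.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $x$ and let $\bc(t)=\bc+t(\bc'-\bc)$. The function $t\mapsto\gamma(\bc(t),x)$ is a minimum of $k$ polynomials, so it is Lipschitz. At an interior point of differentiability, its derivative equals that of any polynomial attaining the minimum. Hence the derivative is $\sum_l2(c_l(t)-x)\cdot(c_l'-c_l)\ind_{V_l(\bc(t))}(x)$ for almost every $t$. Integrate in $t$, then against $\phi g$.

(ii) For $x\in\cB(0,2)$, passing from $\bc$ to $\bc'$ changes each $\|x-c_l\|^2$ by at most $6\|\bc'-\bc\|$. If $x$ moves from cell $l$ to cell $l'$, then
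\[
0\le\|x-c_{l'}\|^2-\|x-c_l\|^2\le12\|\bc'-\bc\| .
\]
The middle term is affine in $x$, with a gradient of norm at least $2r$. So the points that change cell lie in at most $k^2$ slabs of width $6\|\bc'-\bc\|/r$. Elsewhere the two test functions differ by at most $2\|\bc'-\bc\|\phi$. Since $r\le2$, the claim follows.

(iii) At most $kQ$ points occur as centers of oracles. Among $kQ+1$ equally spaced points on a diameter of $\cB(0,1)$, endpoints included, one point $a$ is at distance at least $1/(kQ)$ from all of them. Suppose an oracle has two centers at distance $r$. Replacing one of the two by $a$ increases the loss by at most $4r$ on $\cB(0,1)$. The new codebook is at distance at least $1/(kQ)$ from $\cM_f$. So \textbf{MA}$(\kappa)$ gives $(kQ)^{-2}\le4\kappa r$.
\end{proof}

The second lemma describes the frequency content of the test functions. Part (iii) is a crude form of the classical logarithmic bound for Lebesgue constants of polyhedra.

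\begin{lemma}\label{lem:poly}
The following hold for all $w\in\cW$, with constants depending only on $d,k,\phi,\psi$.
\begin{itemize}
\item[(i)] The bounds \eqref{omega} hold for every $j\in\N^d$.
\item[(ii)] Let $d\ge2$. There is a set $\mathcal R(w)\subset\R$ with at most $k-1$ elements such that
\[
\|\tilde\Delta_jw\|_1\le C\,2^{-j_1-\min(j_1,j_d)}\qquad\text{whenever }|j_1-j_d-r|>5\text{ for all }r\in\mathcal R(w).
\]
\item[(iii)] For $N\ge2$, $\ \int_{[-N,N]^d}|\cF[w](t)|\,dt\le C(\log N)^{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w=w_0\ind_P$, where $w_0=2(a-x_v)\phi$ is smooth and $P$ is a convex polyhedron with at most $k-1$ facets. We may assume that $P$ has nonempty interior, since otherwise $w=0$ almost everywhere.

We use two standard facts. First, let $m(2^{j_1}t_1,\dots,2^{j_d}t_d)$ be supported in $[-4,4]^d$, with all derivatives of order at most $d+1$ bounded by $K$. Then $\|\cF^{-1}[m]\|_1\le CK$. Second, if $j_v\ge2$, then $2^{j_v-2}\le|t_v|\le2^{j_v+2}$ on the support of $\tilde\Psi_j$.

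(i) The first fact gives $\|\cF^{-1}[\tilde\Psi_j]\|_1\le C$, hence $\|\tilde\Delta_jw\|_1+\|\tilde\Delta_jw\|_\infty\le C$. Every line meets $P$ in an interval, so each $\partial_vw$ is a measure of total variation at most $C$. If $j_v\ge2$, then $\tilde\Delta_jw$ is the convolution of $\partial_vw$ with $\cF^{-1}[i\tilde\Psi_j(t)/t_v]$, whose $L_1$ norm is at most $C2^{-j_v}$. Choosing $v$ with $j_v=|j|_\infty$ gives $\omega_j(w)\le C$. Finally,
\[
\|\Delta_jw\|_2^2\le\|\tilde\Delta_jw\|_2^2\le\|\tilde\Delta_jw\|_1\|\tilde\Delta_jw\|_\infty .
\]

(ii) If $\min(j_1,j_d)\le1$, the bound follows from (i). So let $j_1,j_d\ge2$. For a facet $F$ of $P$, let $u_F$ be its outer unit normal and $\mathcal H_F$ its surface measure. Then
\[
\partial_1w=(\partial_1w_0)\ind_P-\sum_Fu_{F,1}\,w_0\,\mathcal H_F .
\]
To each term on the right we attach a unit vector $y$ in the plane spanned by $e_1$ and $e_d$. For the first term we take $y=e_d$. For the term of $F$ we take $y$ orthogonal to $u_F$.

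The derivative of each term in its direction $y$ is a measure of total variation at most $C$. For a facet, this is because $y$ is tangent to $F$, and $F$ is convex, so lines parallel to $y$ meet it in intervals. Consequently, $\tilde\Delta_jw$ is a sum of at most $k$ convolutions of such measures with functions $\cF^{-1}[m_y]$, where
\[
m_y(t)=-\frac{\tilde\Psi_j(t)}{t_1\,(y_1t_1+y_dt_d)} .
\]
Let $\mathcal R(w)$ be the set of numbers $\log_2|y_d/y_1|$, over those of the vectors $y$ for which $y_1y_d\ne0$.

Under the condition on $j$, for each $y$, one of the two numbers $|y_1|2^{j_1}$ and $|y_d|2^{j_d}$ is more than $32$ times the other. Call the larger one $K_y$, so that $K_y\ge2^{\min(j_1,j_d)}/\sqrt2$. On the support of $\tilde\Psi_j$,
\[
|y_1t_1+y_dt_d|\ge K_y/4-4K_y/32=K_y/8 .
\]
After rescaling, $2^{j_1}K_ym_y$ therefore has uniformly bounded derivatives. Hence $\|\cF^{-1}[m_y]\|_1\le C2^{-j_1}/K_y$, and the claim follows.

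(iii) On the support of $\phi$ we have $\ind\{u_l\cdot x\le h_l\}=\ind_{[h_l-6,h_l]}(u_l\cdot x)$. Let $\delta=N^{-d}$, and put
\[
\lambda_l=\ind_{[h_l-6,h_l]}*\delta^{-1}\ind_{[0,\delta]},\qquad w^\delta(x)=w_0(x)\prod_l\lambda_l(u_l\cdot x).
\]
Then $\|w-w^\delta\|_1\le C\delta$, so $\int_{[-N,N]^d}|\cF[w-w^\delta]|\le C$. Moreover,
\[
|\cF[\lambda_l](\tau)|\le\min(6,2/|\tau|)\,\min(1,2/(\delta|\tau|)),
\]
which gives $\|\cF[\lambda_l]\|_1\le C\log N$. Writing each $\lambda_l$ by Fourier inversion, we get
\[
\|\cF[w^\delta]\|_1\le\|\cF[w_0]\|_1\prod_l\|\cF[\lambda_l]\|_1\le C(\log N)^{k-1}.\qedhere
\]
\end{proof}

The last lemma bounds the $\chi^2$ divergence when the signal has compact support.

\begin{lemma}\label{lem:chi}
Assume \textbf{NB}$(\beta)$. Let $f_0\ge c_0\ind_{[-r,r]^d}$ with $c_0>0$ and $0<r\le1$. Let $g\in L_2$ be supported in $[-1,1]^d$. Then
\[
\int\frac{(g*\eta)^2}{f_0*\eta}\le C\int|\cF[g](t)|^2\prod_v(1+t_v^2)^{-\beta_v}\,dt,
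\]
where $C$ depends only on $\eta,\beta,c_0,r$.
\end{lemma}

\begin{proof}
Let $\vartheta\ge0$ be smooth and supported in $(-1,1)$, with integer translates summing to $1$. For $m\in\mathbb Z$, put $\eta_{v,m}=\eta_v\,\vartheta(\cdot-m)$ and $\pi_{v,m}=\int_{m-1}^{m+1}\eta_v$. Then $\pi_{v,m}>0$ and $\sum_m\pi_{v,m}=2$. We claim that, uniformly in $m$,
\begin{equation}\label{local}
|\cF[\eta_{v,m}](t)|\le C\pi_{v,m}(1+t^2)^{-\beta_v/2},\qquad\int_{-r}^r\eta_v(z-x)\,dx\ge c\,\pi_{v,m}\quad\text{for }|z-m|\le2 .
\end{equation}

For large $|m|$, the bound $|\eta_v'|\le C\eta_v$ shows that $\eta_v$ is comparable to $\pi_{v,m}$ on $[m-3,m+3]$. This gives the second inequality. The first follows by integrating by parts $\lceil\beta_v\rceil$ times.

For each of the finitely many remaining $m$, the function $\cF[\eta_{v,m}]$ is the convolution of $\cF[\eta_v]$ with a Schwartz function, so it inherits the decay of $\cF[\eta_v]$. The integral in \eqref{local} is a continuous positive function of $z$. This proves the claim.

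For $m\in\mathbb Z^d$, let $\eta^{(m)}(x)=\prod_v\eta_{v,m_v}(x_v)$ and $\pi_m=\prod_v\pi_{v,m_v}$. The function $g*\eta^{(m)}$ is supported in $m+[-2,2]^d$. On this cube, $f_0*\eta\ge c\pi_m$ by \eqref{local}. Each point lies in at most $5^d$ such cubes, and $g*\eta=\sum_mg*\eta^{(m)}$. By Plancherel's identity and \eqref{local},
\[
\int\frac{(g*\eta)^2}{f_0*\eta}\le C\sum_m\frac{\|g*\eta^{(m)}\|_2^2}{\pi_m}\le C\Big(\sum_m\pi_m\Big)\int|\cF[g](t)|^2\prod_v(1+t_v^2)^{-\beta_v}\,dt .
\]
Since $\sum_m\pi_m=2^d$, the lemma follows.
\end{proof}

\end{document}
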